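\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Extensive entropies and universality classes of arbitrary stochastic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermodynamics of a complex system starts from an entropy that is proportional to its size $N$. This entropy is usually read off from the scaling exponents of the number of states $W(N)$, which presupposes equiprobable states and regular growth. Here we remove both assumptions. For an arbitrary sequence of finite probability distributions we prove that an extensive, concave, trace-form entropy exists if and only if $W(N)/N\to\infty$ and mixing cannot reduce the mean size of a collection of systems by a macroscopic fraction. More precisely, the smallest attainable deviation from extensivity equals the largest such reduction. For equiprobable states we give the optimal entropy explicitly and obtain a complete invariant of the universality class. No countable set of scaling exponents can replace this invariant. Exponents do suffice for systems counted by finitely many polynomial growth rules, and we show that these form exactly four families.
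\end{abstract}

\section{Introduction}

For $N$ independent spins the number of states $W(N)$ is exponential in $N$, and Boltzmann's entropy $\log W$ is extensive. Constraints, memory and the formation of structures change the growth law, and a different entropy is then needed. Power-law growth leads to Tsallis entropy \cite{TGS}. A two-parameter family of entropies covers a wider range of systems \cite{HTa,HTb}, and magnetic coins provide a simple super-exponential system outside this family \cite{JPPT}.

Korbel, Hanel and Thurner \cite{KHT} proposed to classify all stochastic systems by the coefficients of the expansion
\begin{equation}\label{eq:exp}
\log^{(l+1)}W(N)=\sum_{j=0}^{n}c_j\log^{(j+1)}N+o\big(\log^{(n+1)}N\big),
\end{equation}
and expressed the extensive entropy through the exponents $c_j$. The scheme was developed further in \cite{KHT2} and is presented as the general classification in the recent review \cite{Korbel}.

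Several other constructions are known. Inverting $W(N)$ gives a trace-form functional that is extensive on uniform distributions \cite{HTb,TCH}, but it need not be concave. The same inversion gives composable group entropies, which are in general not of trace form \cite{TJ,JJT}. For non-uniform distributions, Balogh \emph{et al.} showed in a series of models that skewed probabilities can change the extensive entropy \cite{Balogh}. Hanel and Corominas-Murtra obtained entropies for processes that have a typical set \cite{HC}. These works treat particular classes of systems. To our knowledge, no necessary and sufficient condition for the existence of an extensive concave trace-form entropy has been given.

The exponents alone cannot provide such a condition. Below we exhibit independent spins with $W(N)=2^N$ that have no extensive entropy of this kind. Even for equiprobable states, the growth laws $N^{\log N}$ and $N^{2\log N}$ have the same exponents but different extensive entropies.

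In this paper we solve the existence problem for every stochastic system with finitely many states at each size (Theorem~\ref{t1}). For equiprobable states, the setting of \cite{KHT}, we determine the entropy and the universality classes without any regularity assumption (Theorem~\ref{t2}). We then establish the reach of scaling exponents. No countable set of them classifies all systems (Theorem~\ref{t3}), whereas three integers classify all systems counted by finitely many polynomial growth rules (Theorem~\ref{t4}). The proofs are given in the supplementary material. Throughout, $\log^{(n)}$ and $\exp^{(n)}$ are $n$-fold iterates, and $f\sim h$ means $f/h\to1$.

\section{Mixing phasespace}

A \emph{system} is a sequence of probability distributions $P_1,P_2,\dots$, where $P_N$ has $W(N)<\infty$ states of positive probability. The size of $P_N$ is a number $s_N>0$ with $s_N\to\infty$. Unless stated otherwise, $s_N=N$. We add the trivial distribution $P_0=(1)$, with $W(0)=1$ and $s_0=0$.

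As in \cite{HTa,KHT}, we consider trace-form entropies
\begin{equation}\label{eq:trace}
S_g(P)=\sum_i g(p_i)=\sum_{i:\,p_i>0} p_i\,\Lambda(1/p_i),\qquad \Lambda(w)=w\,g(1/w).
\end{equation}
We call $g$ \emph{admissible} if it is continuous and concave on $[0,1]$ and $g(0)=g(1)=0$. These are the usual conditions for the first three Shannon-Khinchin axioms, see supplementary material. The number $\Lambda(W)$ is the entropy of $W$ equiprobable states. We measure the deviation from extensivity by the \emph{distortion}
\begin{equation}
D(g)=\frac{\limsup_{N\to\infty}S_g(P_N)/s_N}{\liminf_{N\to\infty}S_g(P_N)/s_N},
\end{equation}
with $D(g)=\infty$ unless both limits are positive and finite. An \emph{extensive entropy} is an admissible $S_g$ with $D(g)=1$, that is, $S_g(P_N)\sim\kappa s_N$ for some $\kappa>0$.

A \emph{collection} is a list $\bN=(N_1,\dots,N_k)$ of non-negative integers, with repetitions allowed. Its mean size is $\bar s(\bN)=\frac1k\sum_i s_{N_i}$. Let $v(\bN)$ be the concatenation of the vectors $P_{N_1},\dots,P_{N_k}$. Then $v(\bN)/k$ is the distribution obtained by choosing one member of the collection at random and then drawing its state. For two collections of the same length we write $\bN\to\bM$ if, after padding with zeros, $v(\bM)=R\,v(\bN)$ for a doubly stochastic matrix $R$. Thus $\bM$ arises from $\bN$ by a random permutation of states, which we call mixing.

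Mixing is easily tested with the functions
\begin{equation}\label{eq:K}
K_N(t)=\sum_i\min(p_i,t)-t,\qquad 0\le t\le1,
\end{equation}
where $p_i$ are the entries of $P_N$. The Hardy-Littlewood-P\'olya theorem \cite{MOA} says the following about non-negative vectors $u,v$ of equal length and equal sum: $v=Ru$ for some doubly stochastic $R$ if and only if $\sum_i\min(u_i,t)\le\sum_i\min(v_i,t)$ for all $t\geq0$. Hence
\begin{equation}\label{eq:HLP}
\bN\to\bM\quad\Longleftrightarrow\quad\sum_iK_{N_i}(t)\le\sum_iK_{M_i}(t)\ \text{ for all }t\in[0,1].
\end{equation}

We define the \emph{mixing gain} $\Gamma\in[1,\infty]$ as the infimum of all $\gamma$ for which there is a constant $C$ such that
\begin{equation}\label{eq:second}
\bN\to\bM\quad\Longrightarrow\quad\bar s(\bN)\le\gamma\,\bar s(\bM)+C .
\end{equation}
The condition $\Gamma=1$ is a second law for the size: mixing cannot lower it by a macroscopic fraction. No entropy enters its definition.

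\begin{theorem}\label{t1}
If $W(N)/s_N\to\infty$, then
\begin{equation}
\min_{g\ \mathrm{admissible}}D(g)=\Gamma ,
\end{equation}
and the minimum is attained. Otherwise $D(g)=\infty$ for every admissible $g$. In particular, an extensive entropy exists if and only if $W(N)/s_N\to\infty$ and $\Gamma=1$.
\end{theorem}

The idea of deriving an entropy from a second law by convex separation is due to Feinberg and Lavine \cite{FL}, and is also used by Lieb and Yngvason \cite{LY}. Here the entropy must in addition be of trace form and have prescribed asymptotics. Separation gives one entropy for each $\gamma>\Gamma$. These entropies can be very different from one another, and the last step of the proof joins them into a single one across probability scales.

Theorem~\ref{t1} also decides when two systems $P_N$ and $P'_N$ have an extensive entropy in common. Interleave them, giving $P_N$ the size $N$ and $P'_N$ the size $\kappa N$. A common extensive entropy exists exactly if the interleaved system satisfies the two conditions of the theorem for some $\kappa>0$.

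\section{The extensive entropy}

Now let $P_N$ be uniform on $W(N)\ge2$ states, with $W(N)/N\to\infty$. We do not assume that $W$ is smooth or monotone. Let $\Lambda_W$ be the least concave majorant of the points $(W(N),N)$, $N\ge0$,
\begin{equation}\label{eq:env}
\Lambda_W(w)=\sup\big\{\theta L+(1-\theta)M:\ \theta W(L)+(1-\theta)W(M)\le w\big\},
\end{equation}
where $0\le\theta\le1$ and $L,M$ are non-negative integers. Define also
\begin{equation}
g_W(x)=x\,\Lambda_W(1/x),\quad g_W(0)=0,\qquad n_W(w)=\max\{N:W(N)\le w\}.
\end{equation}

\begin{theorem}\label{t2}
(a) The function $g_W$ is admissible and optimal,
\begin{equation}
D(g_W)=\Gamma=\limsup_{N\to\infty}\frac{\Lambda_W(W(N))}{N}.
\end{equation}
An extensive entropy therefore exists if and only if $\Lambda_W(W(N))\sim N$. This holds whenever $W$ is eventually convex.

(b) If $S_g$ is an extensive entropy with $S_g(P_N)\sim\kappa N$, then $\Lambda(w)\sim\kappa\,n_W(w)$. Moreover, for every $\varepsilon>0$ there is a constant $C$ such that
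\begin{equation}\label{eq:unique}
|S_g(Q)-\kappa S_{g_W}(Q)|\le\varepsilon S_{g_W}(Q)+C
\end{equation}
for \emph{all} finite distributions $Q$.

(c) Let $W$ and $\widetilde W$ both have extensive entropies. They have one in common if and only if $n_W(w)/n_{\widetilde W}(w)$ has a positive finite limit as $w\to\infty$. In that case they have all of them in common.
\end{theorem}

We say that two growth laws are in the same \emph{universality class} if they have the same extensive entropies. By (c), a complete invariant of the class is the function $n_W$ up to asymptotic proportionality. By (b), the class fixes the leading behavior of the entropy on non-uniform distributions as well.

For convex $W$ with $W(0)=1$, Eq.~(\ref{eq:env}) reduces to the inversion formula of \cite{HTb,TCH}. If $\log^{(l)}W(N)$ is asymptotically proportional to $\prod_{j=0}^n(\log^{(j)}N)^{c_j}$ with $c_0>0$, then $n_W(w)$ is asymptotically proportional to
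\begin{equation}
\big(\log^{(l)}w\big)^{1/c_0}\prod_{j=1}^n\big(\log^{(l+j)}w\big)^{-c_j/c_0},
\end{equation}
which is the entropy found in \cite{KHT}.

\section{Scaling exponents}

The invariant in Theorem~\ref{t2} is a function, and one may hope to encode it in a list of numbers by refining the expansion (\ref{eq:exp}). This is impossible. Call an \emph{exponent} any Borel function of the sequence $(W(1),W(2),\dots)$, with values in $[-\infty,\infty]$, that does not change when finitely many terms are changed. This covers every asymptotic quantity defined through arithmetic operations, logarithms and countably many upper or lower limits. It also covers every real-valued Borel invariant of the class.

\begin{theorem}\label{t3}
For any countable set of exponents there is a continuum of growth laws with the following properties.
\begin{enumerate}
\item[(i)] Each has an extensive entropy, and each has the expansion (\ref{eq:exp}) of the random walk: $l=1$, $c_0=1$, and $c_j=0$ for all $j\ge1$.
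\item[(ii)] Every exponent in the given set takes the same value on all of them.
\item[(iii)] For any two of them, the ratio of their extensive entropies $\Lambda(w)$ does not stay bounded away from both $0$ and $\infty$.
\end{enumerate}
\end{theorem}

Nevertheless, very few exponents were needed in the examples of \cite{KHT}. The reason is that these examples are counted by recursions. A \emph{finite growth rule} is a recursion
\begin{equation}\label{eq:rule}
x(N+1)=F(x(N)),\qquad x(0)\in\{0,1,2,\dots\}^m,
\end{equation}
where $F_1,\dots,F_m$ are polynomials with non-negative integer coefficients. Sums describe alternatives and products describe independent choices. The size $N$ and the delayed values $x_i(N-1)$ can be included among the variables. Such sequences are polynomial recursive in the sense of \cite{CMPPS}.

\begin{theorem}\label{t4}
Let $W(N)=x_1(N)$ be given by a finite growth rule, and let it be non-decreasing and unbounded. Then exactly one of the following holds, with $C>0$ and an integer $a\ge1$.
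\begin{center}
\begin{tabular}{llll}
type & growth & $(l,c_0,c_1)$ & extensive entropy\\ \hline
I & $W\sim CN^a$ & $(0,a,0)$ & $W^{1/a}$\quad (none if $a=1$)\\
II & $\log W\sim CN^a$ & $(1,a,0)$ & $(\log W)^{1/a}$\\
III & $\log W\sim CN^a\log N$ & $(1,a,1)$ & $(\log W/\log\log W)^{1/a}$\\
IV & $\log\log W\sim CN$ & $(2,1,0)$ & $\log\log W$
\end{tabular}
\end{center}
In each case the expansion (\ref{eq:exp}) exists and $c_j=0$ for $j\ge2$. All types and all values of $a$ occur. For an arbitrary coordinate of a finite growth rule, there is an $r$ such that on each residue class modulo $r$ it is eventually constant or of one of these types.
\end{theorem}

Doubly exponential growth was analyzed for single recursions by Aho and Sloane \cite{AS}. Its rate was identified as a maximal spectral radius, for the recursions of tree shifts, by Ban and Chang \cite{BC}, and our treatment of type IV uses the same idea. What Theorem~\ref{t4} adds is the complete list of slower growth laws, with sharp leading asymptotics.

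\section{Examples}

\emph{Exponential growth without an extensive entropy: stalling spins.}
Take $N$ independent spins. Spin $i$ is unbiased, unless $8^j<i\le2\cdot8^j$ for some $j\ge0$, in which case it points down with probability $2^{-i}$. We have $W(N)=2^N$. Let $n=8^j$. The probability that one of the spins $n+1,\dots,2n$ points down is at most $2^{-n}$, so
\[
K_{2n}(t)\le K_n(t)+\min(2^{-n},4^nt).
\]
All entries of $P_{8n}$ are at most $2^{-6n}$. For $t\le1/2$ and $k=2^{n-1}$ this gives
\[
K_{8n}(t)\ge\min(1,2^{6n}t)-t\ge k\min(2^{-n},4^nt).
\]
For $t\ge1/2$ we have $K_{2n}(t)=K_n(t)=1-t$. Hence $kK_{2n}\le kK_n+K_{8n}$ everywhere. By Eq.~(\ref{eq:HLP}), $k$ copies of $P_{2n}$ and one of $P_0$ can be mixed into $k$ copies of $P_n$ and one of $P_{8n}$. The mean size drops from about $2n$ to about $n$. Thus $\Gamma\ge2$, and every admissible entropy has distortion at least $2$.

\emph{Exponential growth with many extensive entropies: the killed random walk.}
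A walker steps left or right with probability $r<1/2$ each, and otherwise stops forever. After $N$ time steps there are $2^k$ stopped paths of probability $r^k(1-2r)$ for each $0\le k<N$, and $2^N$ surviving paths of probability $r^N$. So $W(N)=2^{N+1}-1$, but Shannon entropy stays bounded. Define $q\in(0,1)$ by $2r^q=1$ and put
\[
g(x)=x^q\Big[1+\varepsilon\sin\frac{2\pi\log x}{\log r}\Big]-x .
\]
Since $g''(x)=x^{q-2}[q(q-1)+O(\varepsilon)]$, this is admissible for small $|\varepsilon|$. Summing over paths gives
\[
S_g(P_N)=N(1-2r)^q\Big[1+\varepsilon\sin\frac{2\pi\log(1-2r)}{\log r}\Big].
\]
All these entropies are extensive, and no two are asymptotically proportional on uniform distributions. The uniqueness in Theorem~\ref{t2} therefore does not extend to all non-uniform systems.

\emph{Sub-exponential growth: quasi-polynomial laws.}
Let $W(N)=\lceil N^{b\log N}\rceil$ with $b>0$ and equiprobable states. The exponents are $l=1$, $c_0=0$, $c_1=2$ for every $b$, and the entropy exponent $1/c_0$ of \cite{KHT} is undefined. Theorem~\ref{t2} gives the extensive entropy $\exp\sqrt{(\log W)/b}$. Each $b$ defines its own class.

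\emph{Super-exponential growth: nested structures.}
If the states at each level are the subsets of the previous level, then $W(N+1)=2^{W(N)}$. There is no expansion (\ref{eq:exp}) for any $l$. Since $W$ is convex, Theorem~\ref{t2} applies. The extensive entropy is asymptotically the number of logarithms needed to bring $W$ below $2$.

\emph{Finite growth rules: coins, networks and cascades.}
Magnetic coins obey $F(x,y,n)=(2x+ny,\,x,\,n+1)$ and are of type III with $a=1$. Random networks obey $F(x,y)=(xy,2y)$ and are of type II with $a=2$. The cascading random walk, $F(x)=2x+x^2$, is of type IV. If each new node of a network ranks all older nodes, then $W(N+1)=N!\,W(N)$, which is of type III with $a=2$. Finally, a rule may count generations $n$ while the size grows in proportion to $n^k$. For types II--IV this raises the entropy to the power $k$. The aging random walk is the case of type II with $a=1$ and $k=2$.

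\section{Conclusions}

The best possible extensivity of a concave trace-form entropy is determined, for every stochastic system, by how far mixing can lower the system size. For equiprobable states this gives an explicit entropy and a complete classification. Scaling exponents cannot reproduce the classification in general, but they do so for finite growth rules, where only four families occur.

Our results concern trace-form entropies and do not restrict the group entropies of \cite{TJ,JJT}. For non-uniform systems, Theorem~\ref{t1} decides existence but gives no closed formula, and the killed random walk shows that the entropy need not be unique. A simple criterion for uniqueness in that setting remains open.

\appendix
\section{Supplementary material}

\subsection*{Shannon-Khinchin axioms and admissible entropies}

The first three axioms require continuity, maximality at the uniform distribution, and invariance under adding a state of probability zero. Following \cite{HTa,KHT}, we implement them by taking $g$ continuous and concave with $g(0)=0$. Subtracting $xg(1)$ shifts $S_g$ by a constant, so we may also require $g(1)=0$. Then $g\ge0$.

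The map $g\mapsto\Lambda$ and its inverse preserve concavity. So $g$ is admissible exactly if $\Lambda$ is continuous, concave and non-negative on $[1,\infty)$, with $\Lambda(1)=0$ and $\Lambda(w)=o(w)$. Such a $\Lambda$ is non-decreasing.

\begin{lemma}
Let $f$ be concave, non-decreasing, unbounded and $o(w)$ on $[w_0,\infty)$, with $w_0>0$. Then there is an admissible $g$ with $\Lambda\sim f$.
\end{lemma}
\begin{proof}
Take $\Lambda(w)=f(w+w_0)-f(1+w_0)$. By concavity, $\Lambda-f$ is bounded for large $w$.
\end{proof}

We also use the Green's function $G(x,t)=\min(x,t)-xt$, which satisfies $0\le G(x,t)\le t(1-t)$. The admissible functions are exactly
\begin{equation}\label{eq:green}
g(x)=\int_{(0,1)}G(x,t)\dd\nu(t),\qquad\nu\ge0,\quad\int t(1-t)\dd\nu<\infty,
\end{equation}
where $\nu=-g''$ in the sense of distributions. In this notation $S_g(P_N)=\int K_N\dd\nu$. From Eq.~(\ref{eq:K}),
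\begin{equation}\label{eq:Kb}
0\le K_N(t)\le\min\{1-t,\ W(N)\,t\}.
\end{equation}

\subsection*{Mixing and distortion: proof of Theorem~\ref{t1}}

\emph{Step 1: the lower bound.}
Let $D(g)<\infty$, and let $\kappa_-$ and $\kappa_+$ be the lower and upper limits of $S_g(P_N)/s_N$. For $0<\delta<\kappa_-$ there is a $C$ such that
\begin{equation}\label{eq:two}
(\kappa_--\delta)s_N-C\le S_g(P_N)\le(\kappa_++\delta)s_N+C\qquad(N\ge0).
\end{equation}
If $\bN\to\bM$, Jensen's inequality applied to each row of $R$ gives $\sum_iS_g(P_{N_i})\le\sum_iS_g(P_{M_i})$. Hence
\[
(\kappa_--\delta)\,\bar s(\bN)\le(\kappa_++\delta)\,\bar s(\bM)+2C ,
\]
and $\Gamma\le D(g)$. Jensen's inequality also gives $S_g(P_N)\le\Lambda(W(N))$. So $W(N)\to\infty$ and $s_N=O(\Lambda(W(N)))=o(W(N))$.

It remains to construct $g$ with $D(g)\le\Gamma$ when $W(N)/s_N\to\infty$ and $\Gamma<\infty$.

\emph{Step 2: finitely many sizes.}
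Fix $\gamma>\Gamma$ and a constant $C\ge0$ for which Eq.~(\ref{eq:second}) holds. For large $n$, let $\mathcal T$ be the finite set of entries of $P_1,\dots,P_n$ that lie in $(0,1)$. We claim that there are $\mu_t\ge0$, $t\in\mathcal T$, with
\begin{equation}\label{eq:LP}
s_N-C\le\sum_{t\in\mathcal T}\mu_tK_N(t)\le\gamma s_N+C\qquad(1\le N\le n).
\end{equation}
If not, Farkas' lemma gives $a_N,b_N\ge0$ such that
\begin{align}
\sum_Na_NK_N(t)&\le\sum_Nb_NK_N(t)\qquad(t\in\mathcal T),\label{eq:F1}\\
\sum_Na_N(s_N-C)&>\sum_Nb_N(\gamma s_N+C).\label{eq:F2}
\end{align}
Both sides of Eq.~(\ref{eq:F1}) are piecewise linear in $t$, have their corners in $\mathcal T$, and vanish at $0$ and $1$. The inequality therefore holds on all of $[0,1]$.

Since $K_N\ge0$, both inequalities survive if we slightly decrease the $a_N$ and slightly increase the $b_N$ to non-negative rationals. After scaling, we may take them to be integers. Form one collection with $a_N$ copies of each $P_N$, and another with $b_N$ copies. Fill up the shorter one with copies of $P_0$, for which $K_0=0$. The common length is at most $\sum_N(a_N+b_N)$. Equations (\ref{eq:HLP}) and (\ref{eq:second}) now give
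\[
\sum_Na_Ns_N\le\gamma\sum_Nb_Ns_N+C\sum_N(a_N+b_N),
\]
which contradicts Eq.~(\ref{eq:F2}).

\emph{Step 3: all sizes.}
The function $g_n(x)=\sum_t\mu_tG(x,t)$ is admissible, and $S_{g_n}(P_N)$ is the middle term of Eq.~(\ref{eq:LP}). Fix an entry $p\in(0,1)$ of some $P_N$. The numbers $g_n(p)$ are bounded, and concavity gives $\max g_n\le g_n(p)/\min(p,1-p)$. Uniformly bounded concave functions are uniformly Lipschitz on compact subsets of $(0,1)$. So a subsequence converges pointwise on $[0,1]$ to a concave $g\ge0$ with $g(0)=g(1)=0$, and $S_g(P_N)$ obeys the bounds (\ref{eq:LP}) for all $N\geq1$.

The limit could be discontinuous at the endpoints. By concavity, $g(x)\ge g(0^+)(1-x)$ for $x>0$, so $S_g(P_N)\ge g(0^+)(W(N)-1)$. Since $W(N)/s_N\to\infty$, this forces $g(0^+)=0$. A jump at $1$ is removed by subtracting $g(1^-)x$ on $[0,1)$, which changes $S_g$ by at most $g(1^-)$. We obtain an admissible $g$ with
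\begin{equation}\label{eq:gamma}
s_N-O(1)\le S_g(P_N)\le\gamma s_N+O(1).
\end{equation}

\emph{Step 4: joining the entropies.}
Let $\nu_j$ be the measure in Eq.~(\ref{eq:green}) of an entropy satisfying Eq.~(\ref{eq:gamma}) with $\gamma=\Gamma+1/j$. List the measures
\[
\Big(1-\frac rj\Big)\nu_j+\frac rj\,\nu_{j+1},\qquad j=1,2,\dots,\quad r=0,\dots,j-1,
\]
in lexicographic order as $\sigma_1,\sigma_2,\dots$. With $j$ the index belonging to $\sigma_m$, put $\tau_m=(\nu_j+\nu_{j+1})/j$ and $\eta_m=(2\Gamma+3)/j$. Then $|\sigma_{m+1}-\sigma_m|\le\tau_m$ and $\eta_m\to0$. For fixed $m$ and all large $N$,
\begin{equation}\label{eq:sig}
(1-\eta_m)s_N\le\int K_N\dd\sigma_m\le(\Gamma+\eta_m)s_N,\qquad\int K_N\dd\tau_m\le\eta_ms_N .
\end{equation}

Write $\rho_m=\sigma_1+\dots+\sigma_m$, and start with $t_1=1$ and $N_0=0$. Given $t_m$, choose $N_m>N_{m-1}$ so that for all $N\ge N_m$ both Eq.~(\ref{eq:sig}) and
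\begin{equation}\label{eq:up}
\int_{[t_m,1)}(1-t)\dd\rho_m\le\eta_ms_N
\end{equation}
hold. Then choose $0<t_{m+1}<t_m/2$ so that
\begin{equation}\label{eq:low}
\max_{N\le N_m}W(N)\int_{(0,t_{m+1})}t\dd\rho_{m+1}\le2^{-m}.
\end{equation}
Let $\nu$ coincide with $\sigma_m$ on $[t_{m+1},t_m)$ for every $m$. By Eq.~(\ref{eq:low}), $\int t(1-t)\dd\nu<\infty$, so $\nu$ defines an admissible $g$.

For $N_m\le N<N_{m+1}$ we compare $\int K_N\dd\nu$ with $\int K_N\dd\sigma_m$ on four intervals, using Eq.~(\ref{eq:Kb}).
\begin{itemize}
\item On $[t_m,1)$ both measures are at most $\rho_m$. By Eq.~(\ref{eq:up}) the integrals differ by at most $\eta_ms_N$.
\item On $[t_{m+1},t_m)$ the measures agree.
\item On $[t_{m+2},t_{m+1})$ they differ by at most $\tau_m$. By Eq.~(\ref{eq:sig}) the integrals differ by at most $\eta_ms_N$.
\item On $(0,t_{m+2})$, Eq.~(\ref{eq:low}) bounds the integral for $\sigma_m$ by $2^{-m-1}$, and that for $\nu$ by $\sum_{r\ge m+2}2^{1-r}\le1$.
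\end{itemize}
Therefore
\[
(1-3\eta_m)s_N-1\le S_g(P_N)\le(\Gamma+3\eta_m)s_N+1 .
\]
Since $m\to\infty$ as $N\to\infty$, we get $D(g)\le\Gamma$. \qed

\subsection*{The concave majorant: proof of Theorem~\ref{t2}}

(a) The function $\Lambda_W$ is non-negative and lies below every concave function that lies above the points $(W(N),N)$. For each $\delta>0$ we have $N\le\delta W(N)+C_\delta$ for all $N$, so $\Lambda_W(w)=o(w)$. Also $N\le B\,(W(N)-1)$ for some $B$, so $0\le\Lambda_W(w)\le B(w-1)$. Thus $g_W$ is admissible.

Let $\Gamma_W=\limsup\Lambda_W(W(N))/N$. Since $\Lambda_W(W(N))\ge N$, we have $D(g_W)\le\Gamma_W$. Conversely, let $D(g)<\infty$. By Eq.~(\ref{eq:two}) and the minimality of $\Lambda_W$,
\[
(\kappa_--\delta)\Lambda_W(w)\le\Lambda(w)+C\qquad(w\ge1).
\]
Setting $w=W(N)$ gives $D(g)\ge\Gamma_W$. So $D(g_W)=\Gamma_W$ is the minimal distortion, which equals $\Gamma$ by Theorem~\ref{t1}.

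If $W$ is eventually convex, it is eventually strictly increasing. The inverse of its linear interpolation then satisfies the assumptions of the Lemma, which gives an extensive entropy.

(b) For $N=n_W(w)$ we have $W(N)\le w<W(N+1)$, and $N\to\infty$ as $w\to\infty$. Hence $\Lambda(W(N))\le\Lambda(w)\le\Lambda(W(N+1))$, and $\Lambda(w)\sim\kappa n_W(w)$. The same argument gives $\Lambda_W\sim n_W$. Therefore $|\Lambda-\kappa\Lambda_W|\le\varepsilon\Lambda_W+C$ on $[1,\infty)$ for a suitable $C$. Evaluating this at $w=1/q_i$ and averaging with weights $q_i$ gives Eq.~(\ref{eq:unique}).

(c) A common extensive entropy is asymptotically proportional to both $n_W$ and $n_{\widetilde W}$, by (b). Conversely, if these two functions are asymptotically proportional, then by (b) every extensive $\Lambda$ of $W$ is asymptotically proportional to $\Lambda_{\widetilde W}$. It is therefore extensive for $\widetilde W$, and the same holds with the roles exchanged. \qed

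\subsection*{Indistinguishable growth laws: proof of Theorem~\ref{t3}}

We encode binary sequences in growth laws. The final zero-one argument is the standard proof that eventual equality of binary sequences has no complete real-valued Borel invariant \cite{Gao}.

Let $T_k=\exp^{(k)}(1)$, $k\ge0$. On $[T_k,T_{k+1}]$ the function $\log^{(k)}x$ runs from $1$ to $e$. For $\omega\in\{0,1\}^{\{0,1,\dots\}}$, let $\xi_\omega(x)$ be affine in $\log^{(k)}x$ on this interval, with $\xi_\omega(T_k)=k\omega_k$ for all $k$. Define
\[
W_\omega(N)=\big\lceil\exp\big(Ne^{\xi_\omega(N)}\big)\big\rceil .
\]
On $(T_k,T_{k+1})$ we have $0\le\xi_\omega\le k+1$ and, for $k\ge2$,
\[
|x\,\xi_\omega'(x)|\le\frac{k+1}{\log x\,\log^{(2)}x\cdots\log^{(k-1)}x}.
\]
There $\log^{(j)}x\ge T_{k-j}\ge1$ for $j\le k$. Hence, for every fixed $j\geq1$,
\begin{equation}\label{eq:xi}
\xi_\omega(x)=o\big(\log^{(j)}x\big),\qquad x\,\xi_\omega'(x)\,\log x\cdots\log^{(j)}x\to0 .
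\end{equation}

We have $\log^{(2)}W_\omega(N)=\log N+\xi_\omega(N)+o(1)$, so the first relation gives the exponents in (i). The second shows that the derivative formulas of \cite{KHT}, applied before rounding, give the same values. The derivative of $xe^{\xi_\omega(x)}$ eventually exceeds $0.9$, so $W_\omega(N+1)\ge2W_\omega(N)$ for large $N$. Thus $W_\omega$ is eventually convex and has an extensive entropy.

Suppose that $\omega$ and $\omega'$ differ in infinitely many places. By symmetry, assume $\omega_k=1$ and $\omega'_k=0$ for infinitely many $k$. Fix an integer $m\geq1$, and let $N=\lceil T_k\rceil$ for such $k$. Since $x\xi'(x)\to0$ for both sequences,
\[
\log W_\omega(N)\sim Ne^k,\qquad\log W_{\omega'}(mN)\sim mN .
\]
For large such $k$, the point $w=W_\omega(N)$ therefore satisfies $n_{W_{\omega'}}(w)\ge mN=m\,n_{W_\omega}(w)$. As $m$ is arbitrary, Theorem~\ref{t2}(b) shows that the ratio of the two extensive entropies is unbounded.

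Now draw the $\omega_k$ by independent fair coin tosses. Each term $W_\omega(N)$ depends on at most two of them, and each $\omega_k$ affects finitely many terms. Every exponent is therefore a tail function of $\omega$. By Kolmogorov's zero-one law it is almost surely constant. A countable set of exponents is thus constant on a Borel set of probability one, which has the cardinality of the continuum. Each sequence agrees eventually with only countably many others. We can therefore select from this set a continuum of sequences that pairwise differ in infinitely many places. They satisfy (i)--(iii). \qed

\subsection*{Finite growth rules: proof of Theorem~\ref{t4}}

We first prove the statement about residue classes. Passing to a residue class modulo $r$ means replacing $F$ by its $r$-th iterate and changing the initial value. The four types are preserved under affine changes of the time variable.

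\emph{Step 1: reduction.}
The vector $(\min(x_i(N),2))_i$ determines its successor, so it is eventually periodic. After a time shift and passing to residue classes, it is constant. We substitute the values of the variables that equal $0$ or $1$. All remaining variables are then at least $2$ at all times, and their polynomials are non-zero.

Draw an edge $i\to j$ if $x_j$ occurs in $F_i$. In that case $x_i(N+1)\ge x_j(N)$. There are no cancellations, so the edges for the $r$-th iterate are the walks of length $r$. Some power of a Boolean matrix is idempotent. After passing to residue classes once more, the graph is therefore transitive. Each strongly connected component, or \emph{block}, is then a single vertex without a loop or a complete graph with all loops. Call a block $\mathcal B$ \emph{nonlinear} if some $F_j$ with $j\in\mathcal B$ contains a monomial of degree at least two in the variables of $\mathcal B$.

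\emph{Step 2: a variable $x_i$ that reaches a nonlinear block is of type IV.}
Keep only $x_i$ and the variables it reaches, and put $z(N)=\log x(N)$ componentwise. Let $\mathcal E$ be the finite set of matrices whose $j$-th row, for each $j$, is the exponent vector of some monomial of $F_j$. For some $c\geq0$, componentwise,
\begin{equation}\label{eq:trop}
\max_{E\in\mathcal E}Ez(N)\le z(N+1)\le\max_{E\in\mathcal E}Ez(N)+c\one .
\end{equation}
Let $\lambda$ be the largest spectral radius of a matrix in $\mathcal E$.

We have $\lambda>1$. Indeed, in the nonlinear block $\mathcal B$ choose the monomial of degree at least two for its row $j$, and a monomial containing $x_j$ for every other row. The principal submatrix $E_{\mathcal B}$ then satisfies $E_{\mathcal B}^2\one\ge2\cdot\one$.

For the lower bound, take $E$ with spectral radius $\lambda$ and a corresponding non-negative eigenvector $v\neq0$. Since $z(0)\ge\delta v$ for some $\delta>0$, Eq.~(\ref{eq:trop}) gives $z(N)\ge\delta\lambda^Nv$. A coordinate $j$ with $v_j>0$ either equals $i$ or satisfies $i\to j$. So $z_i(N)\ge\delta'\lambda^N$ for some $\delta'>0$.

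For the upper bound we use policy improvement \cite{Howard}. Fix $\mu>\lambda$ and put $v_E=\sum_{k\ge0}(E/\mu)^k\one$. Choose $E$ so that $v=v_E$ has the largest sum of entries. Then $Ev=\mu(v-\one)$. Suppose that $(E'v)_j>(Ev)_j$ for some $E'\in\mathcal E$ and some $j$. Replacing row $j$ of $E$ by that of $E'$ gives $E''\in\mathcal E$ with $(I-E''/\mu)v=\one-\delta e_j$, where $\delta>0$ and $e_j$ is the unit vector. Hence $v_{E''}\ge v+\delta e_j$, contradicting the choice of $E$. So $E'v\le\mu(v-\one)$ for all $E'\in\mathcal E$. If $B\ge c$ and $z(0)\le Bv$, induction with Eq.~(\ref{eq:trop}) gives $z(N)\le B\mu^Nv$. Letting $\mu\downarrow\lambda$ we obtain $\log\log x_i(N)\sim N\log\lambda$.

\emph{Step 3: the remaining blocks.}
Call a sequence \emph{tame} if it is eventually constant or of type I, II or III. Sums and products of tame sequences are tame. The variables not covered by Step 2 depend only on each other. We show that they are tame, treating each block after all the other blocks that it reaches. For a vertex without a loop this is immediate. Any other block $\mathcal B$ obeys
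\[
x_{\mathcal B}(N+1)=A(N)\,x_{\mathcal B}(N)+f(N),
\]
where the entries of $A$ and $f$ are tame, and all entries of $A$ are at least $1$. Shift time so that the eventually constant entries are constant. Write $|\cdot|$ for the sum of entries, and put $X=|x_{\mathcal B}|$. Since $X(N-1)\le x_j(N)\le X(N)$ for $j\in\mathcal B$, it suffices to show that $X$ is tame.

Suppose first that $\mathcal B$ is a single vertex and $A=1$. Then $X(N)=X(0)+\sum_{n<N}f(n)$. If $f$ is constant or of type I, then $X$ is constant or of type I. Otherwise $f(N-1)\le X(N)\le X(0)+N\max_{n<N}f(n)$, so $X$ has the type of $f$.

In all other cases put $\Phi(N,M)=A(N-1)\cdots A(M)$, with $\Phi(N,N)=I$. We claim that
\begin{equation}\label{eq:Phi}
\log|\Phi(N,M)|=\Psi(N)-\Psi(M)+o(\Psi(N))\quad\text{uniformly in }0\le M\le N,
\end{equation}
for an increasing $\Psi$ with $\Psi(0)=0$ and $\Psi(N)\sim CN^a(\log N)^b$, where $a\ge1$ is an integer and $b\in\{0,1\}$.

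If $A$ is constant, it is a positive matrix with row sums at least $2$. Its Perron root $\rho$ is at least $2$, and Eq.~(\ref{eq:Phi}) holds with $\Psi(N)=N\log\rho$.

Otherwise let $\phi(n)=(n+2)^{a'}(\log(n+2))^b$ be the fastest growth scale among the sequences $\log A_{jk}(n)$. Here $a'\geq0$ is an integer, $b\in\{0,1\}$, and $\phi$ increases to infinity. We have
\[
\log A_{jk}(n)=(\alpha_{jk}+o(1))\,\phi(n),
\]
with $\alpha_{jk}\ge0$ not all zero. As in max-plus algebra \cite{BCOQ}, let $\alpha_*$ be the largest mean of $\alpha$ along a directed cycle. It is positive because $\mathcal B$ is complete. Removing cycles shows that a walk with $k$ edges has $\alpha$-weight at most $k\alpha_*+O(1)$. A walk that goes around an optimal cycle has weight $k\alpha_*+O(1)$.

The number $|\Phi(N,M)|$ is a sum of products over at most $|\mathcal B|^{N+1}$ walks. For $M<N$ and a walk with edge weights $\alpha_M,\dots,\alpha_{N-1}$, put $r_n=\sum_{n'=n}^{N-1}(\alpha_{n'}-\alpha_*)$. Summation by parts gives
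\[
\sum_{n=M}^{N-1}(\alpha_n-\alpha_*)\phi(n)=\phi(M)\,r_M+\sum_{n=M+1}^{N-1}\big(\phi(n)-\phi(n-1)\big)r_n .
\]
The $r_n$ are uniformly bounded above, so this is at most $O(\phi(N))$ for every walk. For a walk around an optimal cycle the $r_n$ are also bounded below, so it is at least $-O(\phi(N))$. Put $\Psi(N)=\alpha_*\sum_{n<N}\phi(n)$. The errors $O(\phi(N))$, $O(N)$ and $\sum_{n<N}o(\phi(n))$ are all $o(\Psi(N))$. This proves Eq.~(\ref{eq:Phi}) with $a=a'+1$.

Finally,
\[
x_{\mathcal B}(N)=\Phi(N,0)\,x_{\mathcal B}(0)+\sum_{M<N}\Phi(N,M+1)f(M).
\]
With $\beta(N)=\log(1+|f(N)|)$, Eq.~(\ref{eq:Phi}) gives
\begin{align*}
\log X(N)&\ge\max\{\Psi(N),\beta(N-1)\}-o(\Psi(N)),\\
\log X(N)&\le\max_{M\le N}\big[\Psi(N)-\Psi(M)+\beta(M)\big]+o(\Psi(N)).
\end{align*}
Since $|f|$ is tame, $\beta/\Psi$ has a limit $\kappa\in[0,\infty]$. If $\kappa<\infty$, then $\beta(M)=\kappa\Psi(M)+o(\Psi(N))$ uniformly in $M\le N$, and the two bounds give $\log X\sim\max(1,\kappa)\Psi$. If $\kappa=\infty$, they give $\log X\sim\beta$. In both cases $X$ is of type II or III. Taking a common multiple of the periods in Step 1 proves the statement about residue classes.

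\emph{Step 4: monotone growth, entropies and realization.}
A non-decreasing unbounded $W$ lies between consecutive terms of one residue class. Each of the four scales changes by a factor $1+o(1)$ under a bounded time shift, so $W$ has a single type. In each case $\log^{(l+1)}W=c_0\log N+c_1\log^{(2)}N+O(1)$, with the values in the table.

Each function of $W$ in the last column is asymptotically proportional to $N$. Except for type I with $a=1$, it satisfies the assumptions of the Lemma. For types II--IV, concavity follows by writing it as $L(\log w)$, with $L'>0$ and $L''/L'\to0$. This gives an extensive entropy, which is asymptotically unique by Theorem~\ref{t2}. For type I with $a=1$ there is none, by Theorem~\ref{t1}.

The sequences $(N+1)^a$, $2^N$, $N!$ and $2^{2^N}$ are given by finite growth rules. They realize type I, types II and III with $a=1$, and type IV. If $y\geq1$ is of type II or III with exponent $a$, then $x(N+1)=y(N)\,x(N)$ with $x(0)=1$ has the same type with exponent $a+1$. So all cases occur. \qed

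\end{document}
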